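\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\Q{{\mathbb{Q}}}
\def\P{{\mathbb{P}}}
\def\cG{{\mathcal{G}}}
\def\cH{{\mathcal{H}}}
\def\cQ{{\mathcal{Q}}}
\def\cR{{\mathcal{R}}}
\def\cS{{\mathcal{S}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\fl}[1]{\xrightarrow{\mathrm{F}#1}}

\title{The exact number of flips of a Markovian plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A degeneration of the complex projective plane with quotient singularities is a partial smoothing of $\P(a^2,b^2,c^2)$ for a Markov triple $(a,b,c)$. After blowing up a general section, a unique sequence of flips turns it into a smooth family of Hirzebruch surfaces. In the toric case, Urz\'ua and Z\'u\~niga bounded the number of flips by $6\nu+3$, where $\nu$ counts changes of branch in the Markov tree. We find the exact number of flips, and each flip in closed form, for every such degeneration, toric or not. We do the same for every other blow-up with Wahl singularities, including those centered at singular points. For these, the optimal bound over the toric planes is $6\nu+5$. We also determine the maximal and the typical growth of the number of flips in terms of $c$.
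\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The complex projective plane has no nontrivial deformations, but it is the general fiber of many families with a singular special fiber $W$. Building on work of Manetti \cite{Ma91}, Hacking and Prokhorov \cite{HP10} showed that if $W$ has only quotient singularities, then it is a $\Q$-Gorenstein partial smoothing of $\P(a^2,b^2,c^2)$ for a \textit{Markov triple}, that is, a solution in positive integers of
$$a^2+b^2+c^2=3abc.$$
Following Urz\'ua and Z\'u\~niga \cite{UZ23}, we call such a family over a disk a \textit{Markovian plane}, and we write $\P^2\rightsquigarrow W$. We always assume that $W$ is singular.

Blowing up a general section gives a family $\F_1\rightsquigarrow W_0$, where $\F_n$ denotes the $n$th Hirzebruch surface. Run the minimal model program (MMP) over the disk, starting with the ray that does not undo the blow-up. Urz\'ua \cite[Theorem 3.1]{U16} proved that this is a uniquely determined sequence of flips, with central fibers $W_0,W_1,\ldots,W_\mu$, and that $W_\mu$ is $\F_3$, $\F_5$ or $\F_7$.

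Urz\'ua and Z\'u\~niga asked how $\mu$ depends on the triple, and whether the flips can be written down. For $W=\P(a^2,b^2,c^2)$ with $1<a<b<c$ they proved the optimal bound $\mu\le 6\nu+3$, where $\nu$ is the number of changes of branch between the triple and the Fibonacci branch \cite[Theorem 1.8]{UZ23}. They left aside the non-toric surfaces $W$, and also the blow-ups over singular points \cite[Remark 6.2]{UZ23}. In this paper we compute the number of flips exactly, with no hypothesis on the Markovian plane or on the center of the blow-up.

\begin{definition}\label{triple}
By \cite[Proposition 6.2, Example 6.3]{H13}, the surface $W$ is determined by its singularities, and it is a partial smoothing of some $\P(a^2,b^2,c^2)$, with $a\le b<c$, in which the point of index $c$ is not smoothed. We call $(a,b,c)$ the \textit{triple of $W$}. We set $\sigma_a=1$ if $a>1$ and the point of index $a$ is smoothed, and $\sigma_a=0$ otherwise. We define $\sigma_b$ in the same way.
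\end{definition}

Every Markov triple $(a<b<c)$ lies in a unique \textit{branch}
$$(a<m_0<m_1)-(a<m_1<m_2)-\ldots-(a<m_k<m_{k+1})-\ldots,$$
where $m_{k+1}=3am_k-m_{k-1}$ for all $k\in\Z$, and $m_{-1}\le a$. We call $a$ the \textit{label} of the branch, and $k\geq 0$ the \textit{position} of $(a<m_k<m_{k+1})$. The \textit{Fibonacci branch} is the one with label $1$.

\begin{definition}\label{address}
Let $(a<b<c)$ have position $k_0$ in its branch $\beta_0$. If $\beta_i$ has label $a_i>1$, then its first triple $(a_i<m_0<m_1)$ is adjacent to $(m_{-1}<a_i<m_0)$, which has some position $k_{i+1}$ in the \textit{next branch} $\beta_{i+1}$. This ends at the Fibonacci branch $\beta_\nu$. The \textit{address} of the triple is $(k_0,\ldots,k_\nu)$. We set $\ell_i=2$ if $i=\nu$, or if $i\in\{\nu-2,\nu-1\}$ and $k_{i+1}=0$. For all other $i$ we set
$$\ell_i=4\ \text{ if }k_i=0,\qquad \ell_i=6\ \text{ if }k_i>0.$$
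\end{definition}

Each nonempty finite sequence of nonnegative integers is the address of exactly one triple. Below, $[\,\cdot\,]$ is $1$ if the enclosed condition holds and $0$ otherwise.

\begin{theorem}\label{main}
Let $\P^2\rightsquigarrow W$ be a Markovian plane with triple $(1<a<b<c)$. The MMP on the blow-up of a general section reaches $\F_1\rightsquigarrow\F_7$ after exactly
$$\mu=7+2[\ell_0=6]+4[\ell_1=6]+\sum_{i=2}^{\nu}\ell_i-\sigma_b[\ell_0\ne4]-\sigma_a[\ell_1\ne4]$$
flips. For the triple $(1<b<c)$ it reaches $\F_5$ after $\mu=3-\sigma_b$ flips, and for $(1,1,2)$ it reaches $\F_3$ after one flip.

In particular, for $W=\P(a^2,b^2,c^2)$ with $a>1$ we have
$$\max\{2\nu+5,\,4\nu-3\}\le\mu\le6\nu+3.$$
The lower bound is attained when all $k_i$ vanish. The upper bound is attained if and only if all $k_i$ are positive.
\end{theorem}

The proof gives the singularities of every $W_i$ in closed form (Section \ref{s5}). Here we record only the invariant $\delta$ of each flip, which is the coefficient in Mori's recursion. For a branch with label $a$, put
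\begin{equation}\label{numbers}
\begin{gathered}
u=m_{-1},\qquad v=m_{-2},\qquad \eta_k=3m_k-am_{k-1},\\
\theta=(3a-uv)v+u,\qquad \kappa=\eta_0\theta-(3uv-a).
\end{gathered}
\end{equation}

\begin{theorem}\label{deltas}
For $W=\P(a^2,b^2,c^2)$ with $a>1$, the MMP consists of one block of flips for each of $\beta_0,\ldots,\beta_\nu$, followed by one flip with $\delta=5$. The values of $\delta$ in the $i$th block are as follows, where $k=k_i$ and all numbers refer to $\beta_i$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
 &\ell_i=2&\ell_i=4&\ell_i=6\\ \hline
i=0& m_{k-1},\underline{m_{k-2}},3a_i& u,v,\theta& m_{k-1},\underline{m_{k-2}},3a_i,v,\theta\\
i=1& \underline{m_{k-2}},\eta_{k+1},3a_i& v,\kappa,\theta& \underline{m_{k-2}},\eta_{k+1},3a_i,\eta_1,v,\kappa,\theta\\
i\ge2& \eta_{k+1},3a_i& \eta_1,v,\kappa,\theta& \eta_{k+1},3a_i,\eta_1,v,\kappa,\theta
\end{array}$$
For any other $W$ with the same triple, delete the underlined flip of block $0$ if $\sigma_b=1$, and that of block $1$ if $\sigma_a=1$.
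\end{theorem}

As an example, the triple $(5,29,433)$ has address $(0,0,0)$ and $\ell_0=\ell_1=\ell_2=2$. So $\P(5^2,29^2,433^2)$ needs $9$ flips, as found in \cite{UZ23}, and its partial smoothing with one singular point of index $433$ needs $7$. In the next list $(n,w)$ stands for $\frac1{n^2}(1,nw-1)$, and the flipping curve joins the two underlined points. The first line is a toric degeneration of $W_0$.
{\small
$$\begin{array}{ll@{\qquad}l}
 &(5,6),\ \underline{(25,31),\ (433,537)},\ (29,36)&\delta=2\\
W_1:&(5,6),\ (383,475),\ \underline{(25,31),\ (29,36)}&\delta=1\\
W_2:&(5,6),\ \underline{(383,475),\ (4,5)},\ (25,31)&\delta=15\\
W_3:&\underline{(5,6),\ (4,5)},\ (323,400),\ (25,31)&\delta=1\\
W_4:&(4,5),\ \underline{(1,1),\ (323,400)},\ (25,31)&\delta=77\\
W_5:&(4,5),\ (246,323),\ \underline{(1,1),\ (25,31)}&\delta=6\\
W_6:&(4,5),\ \underline{(246,323),\ (19,25)},\ (1,1)&\delta=13\\
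W_7:&\underline{(4,5),\ (1,2)},\ (6,-1),\ (1,1)&\delta=3\\
W_8:&(1,2),\ \underline{(1,-1),\ (6,-1)},\ (1,1)&\delta=5\\
W_9:&(1,2),\ (1,4),\ (1,-1),\ (1,1)&
\end{array}$$}

We now drop the assumption that the section is general. By a \textit{blow-up} of $\P^2\rightsquigarrow W$ we mean any $\Q$-Gorenstein smoothing $\F_1\rightsquigarrow W_0$ of a surface with only Wahl singularities which has a divisorial contraction onto $\P^2\rightsquigarrow W$. Over each singular point of $W$ there are infinitely many numerical types of such contractions.

\begin{theorem}[Theorem \ref{table}]\label{allblowups}
A blow-up of a Markovian plane admits a flip if and only if $-K_{W_0}$ is ample. Assume this holds. If the center is a smooth point of $W$, then the number of flips is that of Theorem \ref{main}. If the center is singular, then Theorem \ref{table} lists the types that occur and the exact number of flips for each. For $W=\P(a^2,b^2,c^2)$ with $a>1$, every blow-up needs at most $6\nu+5$ flips, and this is optimal for every $\nu$.
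\end{theorem}

The exact formula also gives the growth in terms of $c$. The extremal triples for this question are not those with $\mu=6\nu+3$.

\begin{corollary}\label{growth}
Let $\varphi=\frac{1+\sqrt5}2$. For every Markovian plane with triple $(a,b,c)$,
$$\mu\le\frac4{\log\varphi}\log\log c+O(1),$$
with equality along the addresses $(0,\ldots,0)$. For each $\varepsilon>0$, the proportion of Markov triples with $c\le x$ for which $\big|\frac{\mu}{\log\log x}-\frac{24\log6}{\pi^2}\big|>\varepsilon$ tends to $0$ as $x\to\infty$.
\end{corollary}

Let us say what is taken from earlier work. The local description of flips is due to Mori \cite{M02} and Hacking--Tevelev--Urz\'ua \cite{HTU17}. Viewing these flips as mutations, or as braid moves, goes back to \cite{EU21,TU22}. The first flips along each branch were computed in \cite[\S7]{UZ23}, where most of the vectors of Section \ref{s3} appear in coordinates. Moreover, \cite[\S7.5]{UZ23} gives the variation of $\mu$ under general changes of branch for toric $W$. Here we isolate a few linear identities which make one block of flips repeat from branch to branch, down to the root, and we follow them through partial smoothings and special blow-ups. The later papers \cite{UZ25,Z26} classify the singularities and the surfaces that occur in degenerations of del Pezzo and Hirzebruch surfaces. To our knowledge they do not count flips. We do not treat arbitrary degenerations of Hirzebruch surfaces, and we make no claim about the Markov uniqueness conjecture.

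Sections \ref{s2} and \ref{s3} are elementary. Birational geometry starts in Section \ref{s4}, and the theorems are proved in Sections \ref{s5} and \ref{s6}.

\section{Wahl singularities and chains of vectors}\label{s2}

A \textit{Wahl singularity} of index $n$ is a cyclic quotient singularity $\frac1{n^2}(1,nw-1)$ with $\gcd(n,w)=1$. Index $1$ means a smooth point.

A vector $X=(x,\hat x)\in\Z^2$ has \textit{rank} $x$ and \textit{slope} $s(X)=\hat x/x$. The rank of a vector is denoted by the corresponding lowercase letter. Put
$$e=(0,1),\qquad \pr XY=x\hat y-\hat xy,\qquad T_XY=Y-\pr XYX.$$
Then $T_X=T_{-X}\in \mathrm{SL}_2(\Z)$, and $T_e$ adds $1$ to slopes. For $\delta=\pr XY$ we have
\begin{equation}\label{hurwitz}
T_XT_Y=T_{Y-\delta X}T_X=T_YT_{X-\delta Y}.
\end{equation}

\begin{definition}
A \textit{chain} is a sequence $(X_1,\ldots,X_t)$ of primitive vectors of positive rank such that $T_{X_1}\cdots T_{X_t}=T_e^{t-12}$, and such that the vectors
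$$\rho_0=e,\qquad \rho_i=T_{X_1}\cdots T_{X_i}e\quad(1\le i\le t)$$
go once around the origin. We identify the chain with the complete toric surface whose fan has these rays. We only use $t=3,4$.
\end{definition}

\begin{lemma}\label{toric}
The cone spanned by $\rho_{i-1},\rho_i$ defines the singularity $\frac1{x_i^2}(1,x_i\hat x_i-1)$. Let $\Gamma$ be the toric curve joining the points of two consecutive vectors $X,Y$. Put $\delta=\pr XY$ and $\Delta=x^2+y^2-\delta xy$. Then
$$K\cdot\Gamma=-\frac{\delta}{xy}=s(X)-s(Y),\qquad \Gamma^2=-\frac{\Delta}{x^2y^2}.$$
For the curve of $\rho_0$ the same holds with $(X,Y)=(X_t,T_e^{12-t}X_1)$.
\end{lemma}

\begin{proof}
Up to $\mathrm{SL}_2(\Z)$, the cone of $X$ is spanned by $e$ and $T_Xe=(-x^2,1-x\hat x)$. This gives the first claim. In the same way, the ray of $\Gamma$ is $e$ and its neighbors are $e+xX$ and $e-yY$. The relation $y^2(e+xX)+x^2(e-yY)=\Delta e$ gives $\Gamma^2$, and $-K\cdot\Gamma=x^{-2}+y^{-2}+\Gamma^2$.
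\end{proof}

In particular, $-K$ is ample if the slopes of the chain increase strictly and lie in $[0,3]$. If $\Delta>0$, then replacing $(X,Y)$ by another pair of positive ranks with the same product $T_XT_Y$ only moves the ray of $\Gamma$ inside the cone spanned by its neighbors.

To \textit{reflect} a chain is to apply $(x,\hat x)\mapsto(x,3x-\hat x)$ and to reverse the order. This changes the signs of $e$ and of $\pr{\,}{\,}$. It gives the same surface, with its boundary read backwards.

\section{Markov numbers and the vectors of a branch}\label{s3}

If $(a,b<c)$ is a Markov triple, then $0<3ab-c\le\max\{a,b\}$ \cite[Chapter 3]{Aig13}. Hence
\begin{equation}\label{size}
2ab\le c<3ab.
\end{equation}

A \textit{Markov triangle} is a sequence $(A,C,B)$ obtained from $((1,0),(2,3),(1,3))$ by repeatedly passing from $(A,C,B)$ to $(A,3aC-B,C)$ or to $(C,3bC-A,B)$. Its ranks form a Markov triple $(a,b<c)$, and every triple other than $(1,1,1)$ occurs.

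\begin{lemma}\label{triangle}
A Markov triangle is a chain for $\P(a^2,b^2,c^2)$ with slopes in $[0,3]$, and
$$\pr AC=3b,\quad \pr CB=3a,\quad \pr AB=3(3ab-c),\quad aA+bB=(3ab-c)C.$$
\end{lemma}

\begin{proof}
The first two identities imply that $aA+bB$ is proportional to $C$. Comparing ranks gives the fourth identity, and pairing it with $A$ gives the third. The first three imply the first two for both new triangles, so all four hold by induction. Each new slope lies between two old ones. The equality $T_AT_CT_B=T_e^{-9}$ holds for the first triangle, and it is preserved by \eqref{hurwitz}. Finally, the three cones have the pairwise coprime determinants $a^2,c^2,b^2$.
\end{proof}

Fix a branch with label $a$. After a reflection, its triangles are $(A,M_{k+1},M_k)$ with $k\ge0$, where $M_{k+1}=3aM_k-M_{k-1}$. The triangle preceding the branch is $(A,M_0,U)$, with $U=M_{-1}$. By Lemma \ref{triangle}, for $k\ge-1$ we have
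\begin{equation}\label{branch}
\pr{M_{k+1}}{M_k}=3a,\qquad \pr A{M_k}=3m_{k-1},\qquad aA+m_kM_k=m_{k-1}M_{k+1}.
\end{equation}

\begin{definition}
With the notation \eqref{numbers}, the \textit{vectors of the branch} are
\begin{gather*}
F=aA+e,\qquad N_k=M_k-m_{k-2}F,\qquad P_k=\eta_kN_{k+1}-A,\\
Y_k=\eta_{k+1}P_k-N_k,\qquad L=8a^3F-(a^2+1)A-9ae.
\end{gather*}
\end{definition}

The sequences $N_k$ and $\eta_k$ satisfy the same recursion as $M_k$.

\begin{lemma}\label{inside}
For $k\ge-1$ we have
$$\pr F{M_k}=m_{k-2},\quad \pr{N_{k+1}}{N_k}=3a,\quad \pr{P_k}{N_k}=\eta_{k+1},\quad P_k-\eta_{k+1}N_k=L.$$
\end{lemma}

\begin{proof}
By \eqref{branch}, $\pr F{M_k}=3am_{k-1}-m_k=m_{k-2}$. So $N_k=T_FM_k$, which gives the second identity. Since $\pr AF=a$, we get $\pr A{N_k}=\eta_{k-1}$, and so $\pr{P_k}{N_k}=3a\eta_k-\eta_{k-1}=\eta_{k+1}$. Again by \eqref{branch},
\begin{align*}
\eta_kM_{k+1}-\eta_{k+1}M_k&=3(m_kM_{k+1}-m_{k+1}M_k)-a(m_{k-1}M_{k+1}-m_kM_k)\\
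&=-9ae-a^2A.
\end{align*}
Apply $T_F$, using $T_Fe=e-a^2F$ and $T_FA=A+aF$, and then subtract $A$.
\end{proof}

We now compare with the next branch. It has label $u$, and it contains the reflection of $(A,M_0,U)$ at some position $k'$. It is convenient to declare that the next branch of the Fibonacci branch is the Fibonacci branch itself, with $k'=-1$. This is consistent because the first triangle is its own reflection.

Let $F',N',P',Y'$ be the reflections of the vectors $F,N_{k'+1},P_{k'},Y_{k'}$ of the next branch. In that branch the numbers $m_{k'+1},m_{k'},m_{k'-1},m_{k'-2}$ are equal to $m_0,\,a,\,v,\,3uv-a$. Therefore
\begin{equation}\label{primed}
\begin{gathered}
F'=uU-e,\qquad N'=M_0-vF',\qquad P'=(3a-uv)N'-U,\\
Y'=\eta_0P'-A+(3uv-a)F'.
\end{gathered}
\end{equation}

\begin{lemma}\label{across}
We have
$$F+F'=vM_0,\qquad N_1=\theta F'+P',\qquad P_0=\kappa F'+Y',$$
and $\pr{M_0}{F'}=v$, $\pr{N_1}{F'}=\theta$, $\pr{P_0}{F'}=\kappa$. If $v=1$, then $N_0=F'$, $N'=F$, $\theta=3a$ and $Y'=L$.
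\end{lemma}

\begin{proof}
The first identity is \eqref{branch} for $k=-1$, and it gives $\pr{M_0}{F'}=\pr F{M_0}=v$. By \eqref{primed},
$$\theta F'+P'=uF'+(3a-uv)M_0-U=M_1-u(vM_0-F')=M_1-uF=N_1.$$
Hence $P_0=\eta_0N_1-A=\eta_0\theta F'+\eta_0P'-A=\kappa F'+Y'$. The last two pairings follow from $\pr{N'}{F'}=v$, $\pr U{F'}=-u$ and $\pr A{F'}=3uv-a$.

If $v=1$, then $N_0=M_0-F=F'$ and $N'=F$. So $\kappa=\pr{P_0}{N_0}=\eta_1$, and $Y'=P_0-\eta_1N_0=L$.
\end{proof}

For the Fibonacci branch we have $A=(1,0)$, $F=(1,1)$, $M_{-1}=(1,3)$, and
\begin{equation}\label{fib}
N_{-1}=(-1,1),\quad N_0=(1,2),\quad P_{-1}=(1,4),\quad Y_{-1}=(6,19),\quad L=(6,-1).
\end{equation}

\begin{lemma}\label{positive}
Let $k\ge0$. The numbers $\eta_k,\theta,\kappa$ are positive, and so are the ranks of $N_{k+1}$, $P_k$, $Y_k$, $L$, $F'$, $N'$, $P'$, $Y'$. The rank $n_0$ is positive if $v=1$ and negative if $v>1$.
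\end{lemma}

\begin{proof}
By \eqref{size}, $m_k\ge2am_{k-1}$, and so $\eta_k\ge5a$. The largest entry of the Markov triple $(u,v,a)$ is $a$, so $uv\le a$. Hence $\theta>0$ and $\kappa\ge5a-2a>0$. Taking ranks in \eqref{branch} gives
$$m_{k-2}n_k=a^2+m_{k-1}^2-a^2m_{k-2}^2.$$
This is positive for $k\ge1$. For $k=0$ it equals $a^2+u^2-a^2v^2$, which has the stated sign.

Next, $L$ has rank $8a^5-a^3-a>0$, and $p_k=\eta_kn_{k+1}-a>0$. We have $p_k>n_k$, because either $n_k<0$ or $P_k=L+\eta_{k+1}N_k$ is a sum of vectors of positive rank. So $y_k>0$. For the primed vectors, apply all this to the next branch, or use \eqref{fib} if $k'=-1$.
\end{proof}

The number $v$ of $\beta_i$ is the number $m_{k_{i+1}-1}$ of $\beta_{i+1}$. So it equals $1$ if and only if $i=\nu$, or $k_{i+1}=0$ and $\beta_{i+1}$ has $u=1$. The last condition means $i+1\ge\nu-1$. Hence, in the branch $\beta_i$,
\begin{equation}\label{ell}
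\ell_i=2\iff v=1,\qquad\qquad \ell_i=4\iff n_{k_i}<0.
\end{equation}

\section{Birational geometry and partial smoothings}\label{s4}

We recall the facts we need from \cite{M02,HTU17}; see also the summary in \cite[\S5]{UZ23}. Consider a $\Q$-Gorenstein smoothing of a projective surface with only Wahl singularities, and a curve $\Gamma$ in the central fiber with $K\cdot\Gamma<0$ and $\Gamma^2<0$. Either $\Gamma$ is a $(-1)$-curve in the smooth locus, or it defines an extremal neighborhood of type k1A (one singular point) or k2A (two singular points). It gives a flip or a divisorial contraction. The new central fiber again has only Wahl singularities, and it depends only on the old one and on $\Gamma$.

\subsection{Flips}
We write $(X,Y)\Rightarrow(X^*,Y^*)$ if the curve between the consecutive vectors $X,Y$ of a chain is flipping, and the flip replaces this pair by $(X^*,Y^*)$. In this notation Mori's algorithm reads as follows.

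\begin{proposition}[{\cite{M02}, \cite[\S3]{HTU17}}]\label{mori}
Let $\delta=\pr XY>0$.
\begin{enumerate}
\item If $y>\delta x$, then $(X,Y)\Rightarrow(Y-\delta X,X)$. If $x>\delta y$, then $(X,Y)\Rightarrow(Y,X-\delta Y)$.
\item If $Z=\delta Y-X$ has positive rank and one of $(X,Y)$, $(Y,Z)$ is flipping, then both are, and they have the same flip.
\end{enumerate}
\end{proposition}

Pairs linked as in (2) form a \textit{Mori train}. In the first case of (1) we say that $X$ \textit{survives}, and in the second that $Y$ survives. At most one vector of a flipping pair survives, and a vector of rank $1$ always does.

\begin{definition}
A \textit{marking} of a chain $V$ declares each vector to be either \textit{kept} or \textit{smoothed}. The marked chain \textit{represents} a nearby fiber $V_\tau$ of any one-parameter $\Q$-Gorenstein deformation of $V$ which is locally trivial at the kept points and smooths the others.
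\end{definition}

Such deformations exist by \cite[Proposition 3.1]{HP10}. The marking of a vector of rank $1$ is immaterial.

\begin{lemma}\label{divisible}
Let $\Gamma$ be the curve of a pair $(X,Y)$ with $\delta,\Delta>0$, and let $Y$ be smoothed. Suppose that an irreducible curve $\Gamma_\tau\subset V_\tau$ specializes to a multiple of $\Gamma$. Then $\Delta\le x^2$. If equality holds, then $\Gamma_\tau$ is a $(-1)$-curve in the smooth locus.
\end{lemma}

\begin{proof}
Say $\Gamma_\tau$ specializes to $m\Gamma$. The curve $\Gamma$ meets the link of the point $Y$ in a generator of its first homology group. This group surjects onto the first homology group $\Z/y$ of the Milnor fiber. There $m$ times the generator bounds a piece of $\Gamma_\tau$, so $y$ divides $m$. Thus $\Gamma_\tau^2=m^2\Gamma^2\le-\Delta/x^2$.

Since $K\cdot\Gamma_\tau<0$, the strict transform of $\Gamma_\tau$ in the minimal resolution is a $(-1)$-curve. So $\Gamma_\tau^2\ge-1$, with equality only if $\Gamma_\tau$ avoids the singular points.
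\end{proof}

\begin{lemma}\label{skip}
Let $(X,Y)\Rightarrow(X^*,Y^*)$ be a flip of a marked chain representing $V_\tau$.
\begin{enumerate}
\item Suppose that one of $X,Y$ is kept and does not survive. Then $V_\tau$ has a flip with the same $\delta$. The result is represented by the new chain, with $X^*$ and $Y^*$ kept.
\item Otherwise, the new chain represents $V_\tau$ itself. A surviving vector retains its marking, and the rest of $X^*,Y^*$ is smoothed.
\end{enumerate}
The other markings do not change. In case (2) we say that the flip is \emph{skipped}.
\end{lemma}

\begin{proof}
We use the universal family of \cite[Theorem 1.1, Proposition 2.4, \S3]{HTU17}. It consists of a toric birational morphism $\mathbb M\to\mathbb A^2$ and of families $\mathbb U\to\mathbb M$ and $\mathbb X^+\to\mathbb A^2$, which contract to a common family over $\mathbb A^2$. It has the following properties.
\begin{itemize}
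\item The rays of $\mathbb M$ correspond to the vectors in the Mori trains with flip $(X^*,Y^*)$, and the charts correspond to the pairs.
\item Over the chart of $(X,Y)$, the family $\mathbb U$ is a versal $\Q$-Gorenstein deformation of a neighborhood of $\Gamma$. Each of $X,Y$ is kept exactly over the curve of its ray.
\item The two boundary rays are those of $X^*$ and $Y^*$. Their curves map to the axes of $\mathbb A^2$ along which $\mathbb X^+$ keeps $X^*$ and $Y^*$ respectively.
\item The other toric curves map to the origin. The fibers over them are k1A or k2A with flip $(X^*,Y^*)$.
\end{itemize}
Near $\Gamma$, our deformation is pulled back from the chart of $(X,Y)$. Gluing in the pullback of $\mathbb X^+$ gives a deformation $V_\tau^+$ of the new chain, with birational morphisms $V_\tau\to\overline V_\tau\leftarrow V_\tau^+$. In case (1) the base maps to the origin of $\mathbb A^2$, and we are done.

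In case (2), $V_\tau^+$ has the stated markings. No curve of $V_\tau$ is contracted. Indeed, if both points are smoothed, this holds because the pair is flipping. If instead $X$, say, is kept, then it survives and $Y$ is smoothed. So $\Delta=x^2+y(y-\delta x)>x^2$, and Lemma \ref{divisible} applies. Thus $V_\tau=\overline V_\tau$. As $V_\tau^+$ has the same Picard number, it is the same surface.
\end{proof}

\subsection{Divisorial contractions}\label{dc}
Let $X$ be the vector of a point $Q$. Define
$$q_{-1}=0,\quad q_0=1,\quad q_{j+1}=xq_j-q_{j-1},\qquad X_j^\pm=q_jX\pm q_{j-1}e.$$
Thus $X_{-1}^\pm=\mp e$, $X_0^\pm=X$ and $X_1^\pm=xX\pm e$. By \eqref{hurwitz},
\begin{equation}\label{dcprod}
T_{X_{j-1}^+}T_{X_j^+}=T_eT_X,\qquad T_{X_j^-}T_{X_{j-1}^-}=T_XT_e.
\end{equation}

If $Q$ is smooth, then a divisorial contraction onto $Q$ is the ordinary blow-up. Let $x\ge2$. The divisorial k2A over $Q$ are the pairs $(X_{j-1}^+,X_j^+)$ and $(X_j^-,X_{j-1}^-)$ with $j\ge1$; see \cite[\S5, (DC)]{UZ23}. The divisorial k1A are obtained from these by smoothing $X_{j-1}^\pm$ over the fixed germ $Q$ \cite[Proposition 2.4]{HTU17}. We call $(\pm,j,r)$ the \textit{type} of the contraction, where $r=2$ for a k2A and $r=1$ for a k1A. When $x=2$ the resolution of $Q$ is a single curve, and we identify the two signs.

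\begin{lemma}\label{constant}
Fix $W$. Consider either all blow-ups at smooth points, or all blow-ups of a fixed type at a fixed singular point. Among these, all surfaces $W_0$ with $-K_{W_0}$ ample have numerically the same MMP.
\end{lemma}

\begin{proof}
The minimal resolution of $W_0$ is obtained from that of $W$ by blowing up points. In the first case there is one center, which varies in the smooth locus of $W$. In the second case each center is either a prescribed node of the exceptional divisor, or any other point of a prescribed exceptional curve. So the surfaces $W_0$ form an equisingular family over an irreducible base. Ampleness is open, so those with $-K$ ample form a connected family.

A curve with $K\cdot\Gamma<0$ and $\Gamma^2<0$ is a $(-1)$-curve on the minimal resolution. Hence it persists in nearby members, and meets the same exceptional curves. The results of this step of the MMP again form an equisingular family. A general fiber of a ruling also persists. So the numerical data of the whole MMP are locally constant.
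\end{proof}

\begin{lemma}\label{start}
Let $W$ have triple $(a\le b<c)$ and Markov triangle $(A,C,B)$. Mark the chain $(A,A_1^+,C,B)$ so that $A_1^+$ is smoothed, $C$ is kept, and $A,B$ are as in $W$. Then it represents the blow-up of $W$ at a smooth point, and $-K$ is ample.
\end{lemma}

\begin{proof}
By \eqref{dcprod}, this is a chain, and contracting the curve of $(A,A_1^+)$ gives $\P(a^2,b^2,c^2)$. Its slopes increase, since $\pr{A_1^+}C=3ab-c>0$. So $-K$ is ample on it and on $V_\tau$.

The contraction is of divisorial type, so it extends to $V_\tau\to W_\tau$, where $W_\tau$ is a $\Q$-Gorenstein deformation of $\P(a^2,b^2,c^2)$. The Picard numbers are $2$ and $1$, so one curve is contracted. Here $\Delta=a^2$, and so by Lemma \ref{divisible} it is a $(-1)$-curve in the smooth locus. Thus $W_\tau$ has the singularities of $W$, and $W_\tau\cong W$.
\end{proof}

\section{The complete MMP on a Markovian plane}\label{s5}

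All central fibers below have Picard number $2$. One extremal ray is spanned by the exceptional curve of the blow-up, or by the last flipped curve. So any flip that we exhibit is the next step of the MMP. By Lemmas \ref{constant} and \ref{start}, it is enough to flip the chain $(A,A_1^+,C,B)$ and to decide which flips are skipped.

\subsection{The flips of a branch}
Fix a branch, and let $k\ge0$.

\begin{proposition}\label{flips}
We have the following flips.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{llll}
\mathrm{(F1)}&(F,M_k)\Rightarrow(N_k,F)&\text{if }n_k>0,&\delta=m_{k-2},\\
\mathrm{(F2)}&(F,M_0),\ (-N_0,F)\Rightarrow(F',N')&\text{if }v>1,&\delta=v,\\
\mathrm{(F3)}&(N_1,F')\Rightarrow(F',P'),&&\delta=\theta,\\
\mathrm{(F4)}&(N_{k+1},N_k)\Rightarrow(N_1,-N_0)&\text{if }v>1,\ k\ge1,&\delta=3a,\\
&(N_{k+1},N_k)\Rightarrow(F',P')&\text{if }v=1,&\delta=3a,\\
\mathrm{(F5)}&(Y_k,P_k),\ (P_k,N_k)\Rightarrow(N_k,L)&\text{if }n_k>0,&\delta=\eta_{k+1},\\
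\mathrm{(F6)}&(Y_0,P_0),\ (-N_0,L)\Rightarrow(P_0,-N_0)&\text{if }v>1,&\delta=\eta_1,\\
\mathrm{(F7)}&(P_0,F')\Rightarrow(F',Y'),&&\delta=\kappa.
\end{array}$$
\end{proposition}

\begin{proof}
The values of $\delta$ follow from Lemmas \ref{inside} and \ref{across}. They are positive, as are all the ranks, by Lemma \ref{positive}. We apply Proposition \ref{mori} to the following relations.

For (F1) use $M_k=m_{k-2}F+N_k$. For (F2), the vectors $-N_0,F,M_0,F'$ are consecutive in a Mori train, and $M_0=vF'+N'$. For (F3) and (F7) use Lemma \ref{across}. For (F4), the $N_k$ of positive rank are consecutive in a Mori train. If $v>1$, it ends with $N_2=3aN_1+(-N_0)$. If $v=1$, it ends with $(N_1,N_0)=(N_1,F')$, and (F3) applies. For (F5) and (F6) use $Y_k+N_k=\eta_{k+1}P_k$ and $P_k=\eta_{k+1}N_k+L$.
\end{proof}

\subsection{The blocks}\label{blocks}
Consider the branch $\beta_i$, and write $k=k_i$ and $\ell=\ell_i$. Put
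\begin{align*}
\cS_k&=(A,N_{k+1},F,M_k),& \cH_k&=(N_{k+1},P_k,F,M_k),& \cG_k&=(N_{k+1},Y_k,P_k,F),\\
\cQ_k&=(N_{k+1},N_k,L,F),& \cH'&=(A,F',P',N'),& \cG'&=(F',P',Y',N'),
\end{align*}
and $\cR=(N_1,P_0,F',N')$. By definition, \textit{$\cH'$ and $\cG'$ are the reflections of $\cH_{k'}$ and $\cG_{k'}$ of the next branch.} This is what makes the blocks repeat. In the following lists we use \eqref{ell}, and also $N'=F$ and $Y'=L$ when $\ell=2$.

\smallskip
\noindent\textbf{Block $0$.} The chain of Lemma \ref{start} is $(A,F,M_{k+1},M_k)$. The flip (F1) takes it to $\cS_k$, and then
\begin{align*}
\ell=2:\quad&\cS_k\fl1(A,N_{k+1},N_k,F)\fl4\cH',\\
\ell=4:\quad&\cS_0\fl2(A,N_1,F',N')\fl3\cH',\\
\ell=6:\quad&\cS_k\fl1(A,N_{k+1},N_k,F)\fl4(A,N_1,-N_0,F)\\
&\phantom{\cS_k}\fl2(A,N_1,F',N')\fl3\cH'.
\end{align*}
So this block has $3+2[\ell_0=6]$ flips.

\smallskip
\noindent\textbf{Blocks $i\ge1$.} Block $1$ starts at $\cH_k$, and the later blocks start at $\cG_k$. They all end at $\cG'$, because
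\begin{align*}
\ell\ne4:\quad&\cH_k\fl1(N_{k+1},P_k,N_k,F)\fl5\cQ_k,\qquad \cG_k\fl5\cQ_k,\\
\ell=4:\quad&\cH_0\fl2\cR,\qquad \cG_0\fl6(N_1,P_0,-N_0,F)\fl2\cR,\\
\ell=2:\quad&\cQ_k\fl4\cG',\\
\ell=6:\quad&\cQ_k\fl4(N_1,-N_0,L,F)\fl6(N_1,P_0,-N_0,F)\fl2\cR,\\
\ell\ne2:\quad&\cR\fl7(N_1,F',Y',N')\fl3\cG'.
\end{align*}
There are $3+4[\ell=6]$ flips from $\cH_k$ to $\cG'$, and $\ell$ flips from $\cG_k$ to $\cG'$.

\smallskip
\noindent\textbf{The end.} We use \eqref{fib}. If $\nu\ge1$, then block $\nu$ ends at the reflection of $\cG_{-1}=((1,2),(6,19),(1,4),(1,1))$. One more flip, with $\delta=5$, gives
$$((1,2),(1,4),(1,-1),(1,1)).$$
This surface is smooth and its middle curve has self-intersection $-7$, so it is $\F_7$. If $\nu=0$, then block $0$ ends at the reflection of $\cH_{-1}=((1,2),(1,4),(1,1),(1,3))$, which is $\F_5$. For the triple $(1,1,2)$, the chain $((1,0),(1,1),(2,3),(1,3))$ flips to $((1,0),(1,2),(1,1),(1,3))$, which is $\F_3$.

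\subsection{The number of flips}

\begin{proof}[Proof of Theorems \ref{main} and \ref{deltas}]
We apply Lemma \ref{skip} to the flips of \S\ref{blocks}. The first flip is not skipped, because $C$ is kept and does not survive. After it, the two middle vectors of $\cS_k$ are kept.

The second flipping pair is $(F,M_k)$, where $M_k$ is the point of index $b$. If $\ell_0=4$, then $F$ does not survive, and the flip is not skipped. If $\ell_0\ne4$, then $F$ survives, and the flip is skipped exactly when $\sigma_b=1$. The next pair is then $(N_{k+1},N_k)$. Its flip is not skipped, because $N_{k+1}$ is kept and does not survive. In all cases the last three vectors are now kept, and nothing else is skipped in block $0$.

Block $1$ starts at $\cH_k$ with its first three vectors kept, and now $M_k$ is the point of index $a$. As before, its first flip is skipped exactly when $\ell_1\ne4$ and $\sigma_a=1$. The next pair is then $(P_k,N_k)$, in which $P_k$ is kept and does not survive. From here on all four vectors are kept, and no flip is skipped.

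Adding up the blocks gives the formula for $\mu$, and Proposition \ref{flips} gives the table in Theorem \ref{deltas}.

Let $W$ be toric with $a>1$. Since $\ell_\nu=2$, we get $\mu\le6\nu+3$, with equality if and only if $\ell_0=\ldots=\ell_{\nu-1}=6$. This means that all $k_i$ are positive. Since $\ell_i\ge4$ for $i\le\nu-3$, we get $\mu\ge2\nu+5+2\max\{0,\nu-4\}$, with equality when all $k_i$ vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
Give height $1$ to $(1,0)$ and $(1,3)$, and put $h(C)=h(A)+h(B)$ in each Markov triangle. Induction with \eqref{size} shows that $h=h(C)$ satisfies
\begin{equation}\label{height}
2^{h-1}\le c\le3^{h-1}.
\end{equation}
In a branch we have $h(M_k)=(k+1)h(A)+h(U)$. So $h$ is the denominator of the ordinary continued fraction with digits
$$1,\ k_\nu+1,\ \ldots,\ k_1+1,\ k_0+2.$$
This is a bijection between the triples $(a<b<c)$ and the rationals in $(\frac12,1)$. Suppose there are $n$ digits, of which $t$ are at least $2$. By Theorem \ref{main}, $\mu=4n+2t+O(1)$.

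As a function of one digit $d$, the denominator is proportional to $d+\xi$ for some $0\le\xi\le2$. So lowering a digit $d\ge2$ to $1$ divides it by at least $\frac43>\sqrt\varphi$. Hence $h\ge\varphi^{n-1+t/2}$. For the addresses $(0,\ldots,0)$, the height is a Fibonacci number of order $\varphi^n$. With \eqref{height}, this proves the first claim.

By Baladi and Vall\'ee \cite[Theorem 3]{BV05}, the sum of a bounded positive function $g$ over the digits of a random reduced fraction in $(0,1)$ with denominator at most $H$ is asymptotically Gaussian. Its variance is $O(\log H)$, and its mean is asymptotic to
$$\frac{12}{\pi^2}\log H\sum_{d\ge1}g(d)\log\Big(1+\frac1{d(d+2)}\Big).$$
For $g(1)=4$ and $g(d)=6$ otherwise, the last sum is $6\log2-2\log\frac43=2\log6$. Take $H=1+\log_2x$. By \eqref{height}, the triples with $c\le x$ form a subset of these fractions whose proportion is bounded away from $0$. The second claim follows.
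\end{proof}

\section{Blow-ups over the singularities}\label{s6}

Let $W$ have triple $(a\le b<c)$ and Markov triangle $(A,C,B)$. We name the singular points of $W$ by their vectors, and we use the types $(\pm,j,r)$ of \S\ref{dc}. A type is \textit{admissible} if some Markovian plane with central fiber $W$ has a blow-up of that type with $-K_{W_0}$ ample.

For any Markov triple $(a<b<c)$, write $\mu(a,b,c;\sigma_a,\sigma_b)$ for the number in Theorem \ref{main}, and put
$$\lambda(a,b,c;\sigma)=\begin{cases}
\mu(a,b,c;\sigma,2-r)&\text{if }j=1,\\
\mu(a,c,3ac-b;\sigma,0)&\text{if }j=2,\\
\mu(a,c,3ac-b;\sigma,0)+r&\text{if }j\ge3.
\end{cases}$$

\begin{theorem}\label{table}
The admissible types at the singular points of $W$ are exactly those in the following table. Every blow-up of such a type with $-K_{W_0}$ ample reaches a Hirzebruch surface after the indicated number of flips.
$$\renewcommand{\arraystretch}{1.2}
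\begin{array}{c|c|c|l|l}
&\text{center}&\text{sign}&\text{condition}&\text{number of flips}\\ \hline
(1)&A&+&j=1&\mu(a,b,c;2-r,\sigma_b)\\
(2)&B&-&j=1\text{ or }3ab-c>1&\lambda(a,b,c;\sigma_a)\\
(3)&C&-&\sigma_b=1&\lambda(a,c,3ac-b;\sigma_a)\\
(4)&C&+&\sigma_a=1&\lambda(b,c,3bc-a;\sigma_b)\\
(5)&C&+&a=1,\ c=2&r\\
&&&a=1,\ c=5&2r+2-\sigma_b\\
&&&a=1,\ c>5,\ j=1&r+4-\sigma_b\\
&&&a=1,\ c>5,\ j\ge2&2r+4-\sigma_b
\end{array}$$
\end{theorem}

For a vector $X$ of rank $x\ge2$ and $j\geq 1$, the recursion for $q_j$ gives
\begin{equation}\label{q}
q_j^2-xq_jq_{j-1}+q_{j-1}^2=1,\qquad q_j>(x-1)q_{j-1}.
\end{equation}
The numbers $\epsilon_j=|s(X_j^\pm)-s(X)|=q_{j-1}/(xq_j)$ increase with $j$, and $\epsilon_1=x^{-2}$.

\subsection{The types that do not occur}

\begin{lemma}\label{discrepancy}
Consider a blow-up of type $(+,j,r)$ at $Q=\frac1{x^2}(1,\omega)$, where $0<\omega<x^2$ and $\omega\equiv x\hat x-1\pmod{x^2}$. Then all curves in the minimal resolution of $Q$ are exceptional over the point $X_j^+$ of $W_0$. In passing from $W$ to $W_0$, the log discrepancy of the last curve drops by $\epsilon_j$. That of the first curve is $(\omega+1)/x^2$ on $W$, and it drops by $\omega\epsilon_j$. For the sign $-$, the reflected statement holds.
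\end{lemma}

\begin{proof}
Let $r=2$. In suitable coordinates the cone of $Q$ is spanned by $X_1^+=e+xX$ and $e$. By \eqref{q}, the exceptional curve of the blow-up has the ray
$$e+xq_jX_j^+=q_j^2X_1^++q_{j-1}^2e.$$
The first ray of the minimal resolution is $(\omega X_1^++e)/x^2$, of rank $\omega$, and the last one has rank $1$. By \eqref{q}, $q_j^2>(x^2-x-1)q_{j-1}^2\ge\omega q_{j-1}^2$. So all rays of the minimal resolution lie inside the cone of $X_j^+$. The log discrepancy of such a ray $\rho$ is $\pr X\rho/x$ on $W$ and $\pr{X_j^+}\rho/(xq_j)$ on $W_0$. The difference is $\epsilon_j$ times the rank of $\rho$.

In particular, after resolving $X_j^+$ minimally we have a morphism to the minimal resolution of $Q$. This morphism and the curves over $X_j^+$ persist when we smooth $X_{j-1}^+$. This gives the case $r=1$.
\end{proof}

Suppose that $C$ and one of $A,B$ are both singular on $W$, and that the center $Q$ is one of these two points. The toric curve joining them is a $(-1)$-curve on the minimal resolution \cite[Example 5.2]{UZ23}. So it persists as a curve $\Gamma\subset W$. It meets an end curve $E$ over $Q$ and an end curve $E'$ over the other point. If $\alpha$ denotes the log discrepancy, then
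$$K_W\cdot\Gamma=1-\alpha_W(E)-\alpha_W(E').$$
If the point $\Gamma\cap E$ is blown up on the way to the minimal resolution of $W_0$, then the strict transform of $\Gamma$ has self-intersection at most $-2$ there, and $K_{W_0}\cdot\Gamma>0$. Otherwise $K_{W_0}\cdot\Gamma$ exceeds $K_W\cdot\Gamma$ by the drop of $\alpha(E)$. We check that $K_{W_0}\cdot\Gamma>0$ for each type missing from the table.

\begin{itemize}
\item \textit{Center $A$, sign $+$, $j\ge2$.} Here $K_{W_0}\cdot\Gamma=s(A_j^+)-s(C)$. This is positive, because $\pr{A_2^+}C=a(3ab-c)-3b<0$ by \eqref{size}.
\item \textit{Center $B$, sign $-$, $j\ge2$, $3ab-c=1$.} Here $K_{W_0}\cdot\Gamma=s(C)-s(B_j^-)$. This is positive, because $\pr C{B_2^-}=b-3a<0$ by \eqref{size}.
\item \textit{Center $A$ with sign $-$, or $B$ with sign $+$, of index $x>2$.} The drop is $\omega\epsilon_j\ge(x-1)/x^2\ge2/x^2$, whereas $-K_W\cdot\Gamma=3ab/(cx^2)<2/x^2$.
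\item \textit{Center $C$, with sign $+$ and $A$ singular, or with sign $-$ and $B$ singular.} Here $\alpha_{W_0}(E)\le(\omega+1)/c^2-\omega/c^2=1/c^2$. If $y<c$ is the index of the other point, then $\alpha(E')\le1-1/y$. So $K_{W_0}\cdot\Gamma\ge1/y-1/c^2>0$.
\end{itemize}
Thus these types are not admissible.

\subsection{The MMP for the admissible types}
For each row we give a marked chain with increasing slopes in $[0,3]$. The vector $X_j^\pm$ is kept, and $X_{j-1}^\pm$ is kept if and only if $r=2$. The other vectors are marked as in $W$. By \eqref{dcprod} and \S\ref{dc}, the chain represents a blow-up of the required type of a surface with the singularities of $W$, which is therefore $W$. So the type is admissible, and by Lemma \ref{constant} it is enough to count the flips of this one surface. We write $C=M_{k+1}$ and $B=M_k$, so that $3ab-c=m_{k-1}$.

\smallskip
\noindent\textbf{Row (1).} The chain is $(A,F,C,B)$, now with $F$ kept. The marking of $F$ played no role in Section \ref{s5}, so the count there applies.

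\smallskip
\noindent\textbf{Row (2).} The chain is $(A,C,B_j^-,B_{j-1}^-)$. We need $\pr C{B_j^-}=3aq_j-cq_{j-1}>0$, which is clear for $j=1$. If $3ab-c>1$, then $b\ge4a$ by \eqref{size}. So $t=c/(3a)$ satisfies
$$9a^2(t^2-bt+1)=8a^2-b^2<0.$$
By \eqref{q}, $q_j/q_{j-1}$ exceeds the larger root of $t^2-bt+1$. Hence $q_j/q_{j-1}>c/(3a)$, as needed.

By \eqref{branch}, $F+B_1^-=m_{k-1}C$. So $(C,B_1^-)$ has the same flip $(N_{k+1},F)$ as $(F,C)$. For $j=1$ we thus reach $\cS_k$ after one flip, with its last vector smoothed exactly when $r=1$. This gives the stated count.

For $j\ge2$, put $D_i=T_CB_i^-$. Then $D_{i+1}=bD_i-D_{i-1}$, and
$$D_0=-M_{k+2},\qquad D_1=-F,\qquad D_2=N_{k+2}.$$
So $D_i$ has positive rank for $i\ge2$. By Proposition \ref{mori}, the first flip gives $(A,D_j,C,B_{j-1}^-)$. The MMP continues with
\begin{align*}
j=2:\quad&(A,N_{k+2},C,B_1^-)\to(A,N_{k+2},N_{k+1},F),\\
j\ge3:\quad&(A,D_j,C,B_{j-1}^-)\to(A,D_j,D_{j-1},C)\to(A,N_{k+2},F,C).
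\end{align*}
By Lemma \ref{skip}, the only flip that can be skipped is that of $(C,B_{j-1}^-)$ for $j\ge3$, and it is skipped exactly when $r=1$. The two final chains are those reached for the triple $(a,c,3ac-b)$ after two flips and after one flip respectively, with the last three vectors kept. This gives $\lambda(a,b,c;\sigma_a)$.

If $3ab-c>1$, then $B_j^-$ does not survive the first flip. For $j=1$ this is because $B_1^-=m_{k-1}N_{k+1}+(m_{k-1}^2-1)F$. In that case, therefore, the count remains valid when $C$ is smoothed.

\smallskip
\noindent\textbf{Rows (3) and (4).} If $\sigma_b=1$, then $W$ is also a partial smoothing of $(A,3aC-B,C)$ in which the middle vector is smoothed. Since $b>1$, the previous paragraph applies to this triangle. If $\sigma_a=1$, use the reflection of $(C,3bC-A,B)$ in the same way.

\smallskip
\noindent\textbf{Row (5).} We are in the Fibonacci branch, with $k\ge-1$ and $F=T_eA$. The chain is $(F,C_{j-1}^+,C_j^+,B)$. Its slopes increase, since $\pr FC>0$ and $\epsilon_j<\frac1{c(c-1)}<\frac3{bc}$.

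Put $Z_i=T_FC_i^+$. Then $Z_{-1}=A$, $Z_0=N_{k+1}$, and $Z_1=P_k$ because $\eta_k=c$. By the recursion $Z_{i+1}=cZ_i-Z_{i-1}$, all $Z_i$ have positive rank. Two flips move $F$ to the right and give $(Z_{j-1},Z_j,F,M_k)$. The first is skipped exactly when $r=1$, and then $Z_{j-1}$ is smoothed. If $c=2$, then $Z_i=(1,2i+2)$, and we have reached $\F_{2j+3}$ after $r$ flips.

Let $c\ge5$, so that $k\geq 0$. The third flip is (F1), which is skipped exactly when $\sigma_b=1$. Put $\bar Z_i=Z_i-\pr{Z_i}{N_k}N_k$, and note that $\pr{Z_i}{N_k}=\pr{C_i^+}B>0$. Then $\bar Z_0=-N_{k-1}$ has rank at most $1$, and $\bar Z_1=L$ has rank $6$. So $\bar Z_i$ has positive rank for $i\ge1$. The fourth flip is not skipped, and it gives $(Z_{j-1},N_k,\bar Z_j,F)$.

If $j=1$, this is $\cQ_k$, and two flips remain. The first of them is skipped exactly when $r=1$ and $k=0$. The second is not skipped, because $L$ is kept.

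If $j\ge2$, a fifth flip gives $(N_k,\bar Z_{j-1},\bar Z_j,F)$, and it is skipped exactly when $r=1$. The sixth flip is that of the Mori train of the $\bar Z_i$, and it is not skipped. For $k=0$ this train contains $(\bar Z_0,\bar Z_1)=((1,-1),(6,-1))$, and we reach $\F_7$. For $k\ge1$ we reach $\cQ_{k-1}$ with all vectors kept, and two flips remain.

Adding up gives row (5), and Theorem \ref{table} is proved. \qed

\begin{proof}[Proof of Theorem \ref{allblowups}]
One of the two extremal rays of $W_0$ gives the divisorial contraction. If $-K_{W_0}$ is not ample, then the other ray is not $K$-negative, and there is no flip. If it is ample, then we apply Lemma \ref{constant} and Theorem \ref{main} when the center is smooth, and Theorem \ref{table} when it is singular.

For $W=\P(a^2,b^2,c^2)$ with $a>1$, only rows (1) and (2) occur. The triple $(a,c,3ac-b)$ has address $(k_0+1,k_1,\ldots,k_\nu)$, so there are at most $(6\nu+3)+2$ flips. Equality holds in row (2) when $j\ge3$, $r=2$ and all $k_i$ are positive.
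\end{proof}

\end{document}
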